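\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}

\title{On the number of cones needed for a spanner\\ in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that joining each point of a set in $\R^3$ to its $L_\infty$-nearest neighbor in each of the eight octants gives a directed graph of constant stretch factor. Eight is the minimum for a centrally symmetric construction. More generally, whatever cones and distances are used, a directed spanner in $\R^d$ needs $2^{d-1}$ cones, and $2^d$ in the symmetric case. This determines the number of cones in every dimension up to a polynomial factor.
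\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in $\R^d$, and let $G$ be a directed or undirected graph on $P$ with straight edges. We call $G$ a \emph{$t$-spanner} if every point $a$ is joined to every other point $b$ by a path of length at most $t|ab|$, where $|ab|$ is the Euclidean distance. The least such $t$ is the \emph{stretch factor} of $G$. If the path is only required to stay within distance $t|ab|$ of $b$, then $G$ is a \emph{weak $t$-spanner}. The book of Narasimhan and Smid~\cite{NS} covers the subject in depth.

This paper is about spanners built from cones. A \emph{rule} consists of closed convex cones $C_1,\dots,C_m\subseteq\R^d$ with apex at the origin and nonempty interiors. Each $C_i$ carries a continuous, positively homogeneous function $f_i$ that is positive away from the origin. For every $p\in P$ and every $i$, the rule draws an edge from $p$ to a point $q\neq p$ of $P\cap(p+C_i)$ minimizing $f_i(q-p)$, if there is one. The rule is \emph{symmetric} if it is invariant under $v\mapsto -v$. Yao graphs~\cite{Yao} take $f_i$ to be the Euclidean norm, and $\theta$-graphs~\cite{Cl,Keil} take it to be the projection onto the axis of $C_i$. The \emph{orthant graph}, or \emph{octant graph} when $d=3$, is the directed graph given by the $2^d$ orthants and the $L_\infty$ norm. We assume throughout that no two points of $P$ share a coordinate. Ties in distance may be broken arbitrarily.

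How few cones give a spanner? In the plane, the $\theta$-graph with $m$ cones was shown to be a spanner for $m\geq7$ by Ruppert and Seidel~\cite{RS}, for $m=6$ by Bonichon et al.~\cite{BGHI}, and for $m=5$ by Bose et al.~\cite{T5}. El~Molla~\cite{EM} ruled out $m\leq3$. Barba et al.~\cite{T4} completed the picture by proving that four cones suffice. Bose et al.~\cite{T4dir} later lowered their bound from $237$ to $17$, even for directed paths. The undirected orthant graph in the plane is also a spanner~\cite{Y4}, and planar results continue to be sharpened~\cite{T6dir}.

Much less is known in higher dimensions. Fischer, Lukovszki and Ziegler~\cite{FLZ} studied the minimum number of cones for directed spanners and weak spanners in $\R^d$, and showed that quadrants and octants give weak spanners. The standard way to obtain a true spanner is to use cones of angular diameter below $\pi/3$, so that every greedy step makes definite progress~\cite{NS}. The sphere in $\R^d$ can be covered by $O(d^{3/2}\log d/\sin^{d-1}\varphi)$ caps of radius $\varphi$~\cite{BW}. Taking $\varphi=\pi/6-1/(10d)$ thus gives a spanner with $O(d^{3/2}\log d\cdot2^d)$ cones. With orthants, a greedy step may make almost no progress, and the proofs that overcome this for four cones rely on the geometry of the plane.

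We prove that the octant graph is a spanner (Theorem~\ref{thm:main}). We also prove that every rule that yields directed spanners, or just weak ones, has at least $2^{d-1}$ cones, and at least $2^d$ if it is symmetric (Theorem~\ref{thm:lower}). Hence the least number of cones of a symmetric rule is
\begin{itemize}
\item exactly $8$ for directed spanners in $\R^3$;
\item exactly $2^d$ for directed weak spanners in $\R^d$;
\item between $2^d$ and $O(d^{3/2}\log d\cdot2^d)$ for directed spanners in $\R^d$.
\end{itemize}
The choice of distance matters. The literal analogue of the $\theta_4$-graph, which projects onto the axes of the orthants, is not a spanner for any $d\geq3$, even when undirected (Theorem~\ref{thm:L1}).

Our bound on the stretch factor is an absolute constant, but an enormous one. We leave open whether the orthant graph is a spanner for $d\geq4$. For undirected graphs, we obtain only a lower bound of $2^{d/2}$, and only for cones of equal size (Theorem~\ref{thm:undirected}).

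\section{Short paths in the octant graph}\label{sec:main}

Until Section~\ref{sec:lower}, all paths are directed paths in the octant graph of $P\subset\R^3$. All lengths and distances are measured in the $L_\infty$ norm $\nm{\cdot}$, which affects the stretch factor by a factor of at most $\sqrt3$. We write $d(p,q)$ for the length of a shortest path from $p$ to $q$. Constants hidden in $O(\cdot)$ are absolute.

The \emph{gaps} between $p$ and $q$ are the absolute differences of their coordinates. The \emph{step} from $p$ towards $q$ is the edge of $p$ in the octant that contains $q$.

\begin{observation}\label{obs:step}
Let $pp'$ be the step from $p$ towards $q$, and let $r=\nm{p-q}$. Then $\nm{p'-p}\leq r$. In each coordinate, either $p'$ does not pass $q$ and the gap shrinks, or $p'$ passes $q$ and the new gap is at most $r$ minus the old one. In particular, $\nm{p'-q}<r$.
\end{observation}

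So repeated steps lead from $p$ to $q$ inside the cube of radius $r$ around $q$. This holds in every dimension and shows that the orthant graph is a weak spanner. We also note that a path whose edges all point into the same octant is no longer than the $L_1$ distance between its endpoints.

The difficulty is that repeated steps can bounce near the surface of this cube arbitrarily often. We prevent this by making sure that the walk cannot return to places it has already visited.

A \emph{direction} is one of $\pm x,\pm y,\pm z$. Let $I$ be a set of directions along different axes. We write $u\succ_I p$ if $u$ lies strictly beyond $p$ in every direction of $I$. An \emph{$I$-path} is a path, possibly without edges, in which every edge $vv'$ satisfies $v'\succ_I v$. An $I$-path from $p$ to $p'$ \emph{clears radius $w$} if no point $u\in P$ satisfies both $u\succ_I p'$ and $\nm{u-p}<w$.

The proof rests on the next two lemmas, which are proved in Sections~\ref{sec:barrier} and~\ref{sec:one}.

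\begin{lemma}\label{lem:clear}
There is a constant $K\geq1$ with the following property. For every set $I$ of one or two directions along different axes, every $p\in P$ and every $w>0$, some $I$-path from $p$ of length at most $Kw$ clears radius $w$.
\end{lemma}

\begin{lemma}\label{lem:line}
There is a constant $K'$ with the following property. Let $0<\varepsilon\leq1$, and let $u_0,\dots,u_n\in P$ lie within distance $\varepsilon^2$ of an axis-parallel line, sorted along it in either direction. Suppose that, measured along the line, consecutive points are at most $\varepsilon$ apart and $u_0,u_n$ are at most $3$ apart. Then some path of length at most $K'$ leads from $u_0$ to a point within distance $K'\varepsilon$ of $u_n$.
\end{lemma}

Let $t$ be the maximum of $d(a,b)/\nm{a-b}$ over all pairs of distinct points of $P$. It is finite by Observation~\ref{obs:step}. Fix a pair $a,b$ attaining it, and translate and scale so that $b$ is the origin and $\nm a=1$. Let $Q=[-1,1]^3$ and $D(u)=d(u,b)$. Thus $D(a)=t$, and $D(u)\leq t\nm u$ for all $u\in P$.

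Lemma~\ref{lem:line} implies that, near the twelve edges of $Q$, the values of $D$ fill only a small part of $[0,t]$.

\begin{lemma}\label{lem:values}
For every $\eta>0$ there are $\delta>0$ and $C$, depending only on $\eta$, such that the values of $D$ at the points of $P$ within distance $\delta$ of an edge of $Q$ can be covered by at most $C$ intervals of total length at most $\eta t+C$.
\end{lemma}

\begin{proof}
Choose an integer $M\geq84K'/\eta$ and let $\delta=2^{-4M}$. Fix an edge of $Q$, and sort the points within distance $\delta$ of it along the edge. The spacings between consecutive points, measured along the edge, sum to at most $3$.

Let $N_i$ be the number of spacings larger than $2^{-i}$. A spacing $\gamma$ contributes at most $2\gamma$ to $\sum_i2^{-i}N_i$, so this sum is at most $6$. Hence for some $i$ with $M<i\leq2M$, the number $\varepsilon=2^{-i}$ satisfies
\[
\varepsilon(N_i+1)\leq 6/M+2^{-M}\leq7/M .
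\]
Cut the sorted list at the spacings larger than $\varepsilon$. This produces at most $N_i+1\leq3\cdot2^{2M}+1$ groups.

Let $u,u'$ be in the same group. As $\delta\leq\varepsilon^2$, Lemma~\ref{lem:line} and the definition of $t$ give $d(u,u')\leq K'+K'\varepsilon t$, and likewise for $d(u',u)$. So the values of $D$ on a group lie in one interval of length $K'+K'\varepsilon t$. Over all groups and all twelve edges, the terms involving $t$ add up to at most $84K't/M\leq\eta t$. The other terms, and the number of intervals, are bounded in terms of $M$.
\end{proof}

\begin{theorem}\label{thm:main}
The octant graph of every finite set $P\subset\R^3$ is a directed spanner whose stretch factor is bounded by an absolute constant.
\end{theorem}

\begin{proof}
We show that $t=O(1)$. The \emph{depth} of a point $u\in Q$ is $1-\nm u$.

\medskip\noindent\textbf{Choice of scales.}
Let $w_0=1/(100K)$, and partition $Q$ into a constant number $N$ of cells of diameter less than $w_0$. Put $\delta_0=1/100$. Given $\delta_k$, choose $0<\delta_{k+1}\leq\delta_k/10$ so small that Lemma~\ref{lem:values} holds with $\eta=\delta_k/4$ and $\delta=2\delta_{k+1}$.

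For each cell that meets $P$, record the largest depth of its points. One of the $N+1$ intervals $[\delta_{k+1},\delta_k)$, $0\leq k\leq N$, contains no recorded value. Call it $[\beta,\alpha)$. Then every cell is either \emph{deep}, meaning that it contains a point of depth at least $\alpha$, or \emph{shallow}, meaning that all its points have depth less than $\beta$. The numbers $\alpha$ and $\beta$ come from a fixed finite list, so quantities that depend only on them are $O(1)$.

\medskip\noindent\textbf{The walk.}
We construct waypoints $a=p_0,p_1,\dots$ of non-increasing norm, each joined to the next by a path of length $O(1)$. We stop at the first waypoint of depth at least $\alpha/2$.

Let $p$ be a waypoint of smaller depth. To describe its successor, reflect and rename the axes so that $p=(-X,-Y,-Z)$ with $X\geq Y\geq Z>0$. Note that $X>1-\alpha/2$.

\medskip\noindent\textbf{Case 1: $Y\leq X-\beta$.}
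Apply Lemma~\ref{lem:clear} with $I=\{+x\}$ and $w=\beta/(2K)$, and let $p'$ be the end of the path. The path has length at most $\beta/2$, so $\nm{p'}=-x(p')\leq X$. The next waypoint is the end of the step from $p'$ towards $b$.

Every later waypoint $u$ has $\nm u<\nm{p'}$, and hence $x(u)>x(p')$. Because the path clears radius $w$, it follows that $\nm{u-p}\geq w$. So the waypoints in Case~1 are pairwise at distance at least $w$, and there are $O(1)$ of them.

\medskip\noindent\textbf{Case 2: $Y>X-\beta$ and $Z>0.9$.}
Take steps towards $b$ until some gap to $b$ is at most $0.9$. The point reached is the next waypoint, and it is not in Case~2. A step that passes $b$ in some coordinate leaves a gap below $0.1$, so it is the last one. Hence all these steps point into the same octant, and their total length is at most $6$.

\medskip\noindent\textbf{Case 3: $Y>X-\beta$, $Z\leq0.9$, and the cell of $p$ is deep.}
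Apply Lemma~\ref{lem:clear} with $I=\{+x,+y\}$ and $w=w_0$. The end $p'$ of this path is the next waypoint. The path has length at most $0.01$, so $|z(p')|\leq0.91$ and $\nm{p'}\leq\nm p$.

Let $u$ be a point of depth at least $\alpha$ in the cell of $p$. Since $\nm{u-p}<w_0$, we have $x(p')\geq x(u)$ or $y(p')\geq y(u)$. Thus two of the gaps between $p'$ and $b$ are at most $1-\alpha$. As $\beta\leq\alpha/2$, either $p'$ is the last waypoint or it is in Case~1. So Case~3 also occurs $O(1)$ times.

\medskip\noindent\textbf{Case 4: $Y>X-\beta$, $Z\leq0.9$, and the cell of $p$ is shallow.}
The next waypoint is the end of the step from $p$ towards $b$. Here $X>1-\beta$ and $Y>1-2\beta$, so $p$ lies within distance $2\beta$ of an edge of $Q$.

\medskip\noindent\textbf{Conclusion.}
The norm strictly decreases in Cases~1, 2 and~4, so the walk ends at some waypoint $p^*$. It may be very long, so we bound the drop of $D$ along it instead of its length.

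Discard the waypoints in Case~2, except for $a$. No two of them are consecutive, so consecutive remaining waypoints are still joined by paths of length at most some $L=O(1)$. In particular, $D$ drops by at most $L$ from each one to the next.

All but $O(1)$ of the remaining waypoints are in Case~4. By Lemma~\ref{lem:values}, the values of $D$ at all remaining waypoints are therefore covered by $O(1)$ intervals of total length at most $\alpha t/4+O(1)$. The part of $[D(p^*),D(a)]$ left uncovered consists of $O(1)$ intervals. Each has length at most $L$, since the sequence of values must jump over it. Hence
\[
t=D(a)\leq D(p^*)+\frac{\alpha t}4+O(1)\leq\Bigl(1-\frac\alpha2\Bigr)t+\frac{\alpha t}4+O(1),
\]
which gives $t=O(1)$.
\end{proof}

\section{Barrier paths}\label{sec:barrier}

We first prove Lemma~\ref{lem:clear} for two directions. Only one coordinate is then free to go up and down. We control it by moving towards a fixed barrier whenever a sufficiently short edge allows it. This alternation of two kinds of edges is inspired by the light paths of Barba et al.~\cite{T4} and the routing algorithm of Bose et al.~\cite{T4dir}.

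\begin{lemma}\label{lem:two}
For $I=\{+x,+y\}$, every $p\in P$ and every $w>0$, some $I$-path from $p$ of length $O(w)$ clears radius $w$.
\end{lemma}

\begin{proof}
Scale so that $w=1$. For $u\in P$, let $h(u)=x(u)+y(u)$ and $B(u)=z(u)-z(p)+5$. We think of the plane $B=0$ as the barrier. The \emph{left} and \emph{right} edges of $u$ are its edges in the octants $(+,+,-)$ and $(+,+,+)$. Let $\ell(u)$ and $r(u)$ be their lengths, with value $\infty$ for a missing edge.

Starting from $p$, apply at the current point $u$ the first of the following instructions that is applicable.
\begin{enumerate}
\item If $h(u)\geq h(p)+2$, stop.
\item If $\ell(u)\leq B(u)/2$, follow the left edge.
\item If $r(u)<8-B(u)$, follow the right edge.
\item Stop.
\end{enumerate}
This produces an $I$-path along which $0<B<8$, so all its edges are shorter than $8$. Let $p'$ be its end.

\medskip\noindent\textbf{The path clears radius $1$.}
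Suppose that $u\succ_I p'$ and $\nm{u-p}<1$. Then $h(p')<h(u)<h(p)+2$, so the path stopped by instruction~4. The $x$- and $y$-gaps between $p'$ and $u$ are less than $1$, and $4<B(u)<6$. If $B(u)>B(p')$, then
\[
r(p')\leq\nm{u-p'}<\max\{1,\,6-B(p')\}<8-B(p').
\]
If $B(u)<B(p')$, then $4<B(p')<8$, and
\[
\ell(p')\leq\nm{u-p'}<\max\{1,\,B(p')-4\}<B(p')/2.
\]
In either case the path would have continued, a contradiction.

\medskip\noindent\textbf{The path is short.}
Cut the path before each right edge. The first and last pieces each consist of a run of left edges, possibly preceded by one right edge. They have length $O(1)$, because $h$ and $B$ stay in ranges of size $O(1)$.

Any other piece consists of a right edge $uu'$ followed by a possibly empty run of left edges ending at a point $v$. Write
\[
g=h(v)-h(u),\qquad \Delta=B(v)-B(u),\qquad \rho=r(u).
\]
The run has length at most $g+B(u')-B(v)\leq g+\rho-\Delta$. So the piece has length at most $2\rho+g-\Delta$. We claim that this is at most $9g+\Delta$.

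If $\Delta>0$, then $v$ lies in the right octant of $u$. Hence $\rho\leq\nm{v-u}\leq g+\Delta$, and the claim follows.

Suppose that $\Delta<0$. A left edge of the path at most halves $B$. So the first point $v_1$ of the run with $B(v_1)<B(u)$ has $B(v_1)>B(u)/2$. It lies in the left octant of $u$, and its $z$-gap to $u$ is less than $B(u)/2$. Instruction~2 did not apply at $u$, so $\nm{v_1-u}\geq\ell(u)>B(u)/2$. This distance is therefore attained in $x$ or $y$, and we obtain
\[
-\Delta<B(u)<2g .
\]
Next we show that $\rho\leq2g$. This is now clear if $\rho\leq B(u)$. Otherwise, let $v_2$ be the first point of the piece after $u$ with $B(v_2)<B(u)+\rho$. Either $v_2=u'$, or $B(v_2)\geq(B(u)+\rho)/2$. In both cases $B(v_2)>B(u)$. So $v_2$ lies in the right octant of $u$, with $z$-gap less than $\rho$. As $\nm{v_2-u}\geq\rho$, we get $g\geq\rho$. The piece thus has length at most $7g\leq9g+\Delta$, proving the claim.

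Over all these pieces, the values of $g$ sum to less than $2$ and the values of $\Delta$ sum to less than $8$. So the path has length $O(1)$.
\end{proof}

By symmetry, Lemma~\ref{lem:two} holds for any two directions along different axes. We use it to move underneath a given point. From now on we regard $x$ as height, and call $y$ and $z$ the \emph{lateral} coordinates. The \emph{pyramid} of $q$ is
\[
\Lambda(q)=\{u:\ \nm{u-q}=x(q)-x(u)\}.
\]
It is a convex cone with apex $q$, so $\Lambda(u)\subseteq\Lambda(q)$ whenever $u\in\Lambda(q)$.

\begin{lemma}\label{lem:under}
Let $p,q\in P$ with $x(p)<x(q)$. There is a $\{+x\}$-path of length $O(\nm{p-q})$ from $p$ to a point $p'$ such that $\nm{p'-q}\leq\nm{p-q}$, and either $x(p')\geq x(q)$ or $p'\in\Lambda(q)$.
\end{lemma}

\begin{proof}
Call $u$ \emph{finished} if $x(u)\geq x(q)$ or $u\in\Lambda(q)$. For an unfinished point, the distance to $q$ is attained by a lateral gap, and the step towards $q$ increases $x$.

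Scale so that $\nm{p-q}=1$, and call $u$ \emph{active} if it is unfinished and $\nm{u-q}>0.9$. It suffices to reach, by a $\{+x\}$-path of length $O(1)$, an inactive point within distance $1$ of $q$. Repeating this and summing a geometric series then proves the lemma.

We proceed in rounds, stopping as soon as one of the following three operations ends at an inactive point.
\begin{enumerate}
\item Step towards $q$ as long as the current point is active and both its lateral gaps to $q$ exceed $0.8$. By Observation~\ref{obs:step}, these steps all point into the same octant, so their total length is at most $6$.
\item We are now at an active point $u$ with one lateral gap above $0.9$ and the other at most $0.8$. By symmetry, assume that $y(q)-y(u)>0.9$. Apply Lemma~\ref{lem:two} with $I=\{+x,+y\}$ and a constant radius $w$, small enough that the path has length at most $0.01$. Its end $u'$ has $z$-gap at most $0.81$ and satisfies $\nm{u'-q}\leq\nm{u-q}$.
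\item If $u'$ is active, then $\nm{u'-q}=y(q)-y(u')$. Take one step from $u'$ towards $q$.
\end{enumerate}
Each round has length $O(1)$, and no operation increases the distance to $q$.

Let $v$ be the point at which operation~2 starts in some later round. Then $x(v)>x(u')$. Also $\nm{v-q}<y(q)-y(u')$, and so $y(v)>y(u')$. Since the path from $u$ to $u'$ clears radius $w$, we get $\nm{v-u}\geq w$. The starting points of operation~2 thus lie in a cube of side $2$ and are pairwise at distance at least $w$. Hence there are $O(1)$ rounds.
\end{proof}

\section{One direction}\label{sec:one}

With a single direction, two coordinates are free and a barrier no longer confines the path. Instead, we let a chain of points hanging from the target guide the path upwards.

\begin{lemma}\label{lem:climb}
Let $p,q\in P$ with $x(p)<x(q)$. There is a $\{+x\}$-path of length $O(\nm{p-q})$ from $p$ to a point of height at least $x(q)$.
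\end{lemma}

\begin{proof}
Let $q_0=q$, and let $q_{j+1}$ be the highest point of $P\cap\Lambda(q_j)$ other than $q_j$, as long as there is one. Call these the \emph{chain points}. Their pyramids are nested, so the distance between two chain points equals their difference in height.

Let $\sigma(u)$ be the distance from $u$ to the nearest chain point. Passing through that nearest point shows that every chain point $v$ higher than $u$ satisfies
\begin{equation}\label{eq:chain}
\nm{u-v}\leq2\sigma(u)+x(v)-x(u).
\end{equation}

\medskip\noindent\textbf{Passing one chain point.}
Suppose that $x(u)<x(q)$, and let $v$ be the lowest chain point higher than $u$. Take one step from $u$ towards $v$. If the result is still lower than $v$, continue with Lemma~\ref{lem:under} and target $v$. The endpoint is higher than $u$, and by the choice of $v$, the only point of $P\cap\Lambda(v)$ higher than $u$ is $v$ itself. So, by a path of length $O(\nm{u-v})$, we have reached height at least $x(v)$ at a point within distance $\nm{u-v}$ of $v$. We call this \emph{passing} $v$.

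\medskip\noindent\textbf{Stages.}
Passing the chain points one at a time is too expensive when they are close together and far from the current point. We therefore work in stages, until the height is at least $x(q)$. Consider a stage that starts at $u$, and let $\sigma=\sigma(u)$.

If some chain point has height in $(x(u),x(u)+\sigma/2]$, let $v'$ be the highest such point. Apply Lemma~\ref{lem:under} with target $v'$, and let $u'$ be the endpoint. By~\eqref{eq:chain}, this path has length $O(\sigma)$, and $\nm{u'-u}\leq5\sigma$. If $u'\in\Lambda(v')$, the stage ends here and we call it \emph{short}. In that case $\sigma(u')\leq x(v')-x(u')\leq\sigma/2$. If no chain point has height in the given interval, put $u'=u$.

If the stage is not short, then no chain point has height in $(x(u'),x(u)+\sigma/2]$. If $x(u')\geq x(q)$, we are done. Otherwise, let $v$ be the lowest chain point higher than $u'$, and let $g=x(v)-x(u)$. Then $g>\sigma/2$, and~\eqref{eq:chain} gives
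\[
\nm{u'-v}\leq7\sigma+g\leq15g .
\]
We end the stage by passing $v$, and call it \emph{long}. A long stage has length $O(g)$, and it ends at a point within distance $15g$ of a chain point.

\medskip\noindent\textbf{Total length.}
Every stage increases the height, so the process ends. The intervals $(x(u),x(v)]$ of the long stages are disjoint, so their values of $g$ sum to at most $x(q)-x(p)$. Every other stage has length $O(\sigma)$, and $\sigma$ at least halves in each short stage. The stages between a long stage and the next one, or the end, thus have total length $O(g)$. Those before the first long stage have total length $O(\sigma(p))$. Since $\sigma(p)\leq\nm{p-q}$, the lemma follows.
\end{proof}

We can now prove the two lemmas used in Section~\ref{sec:main}.

\begin{proof}[Proof of Lemma~\ref{lem:clear}]
For two directions, this is Lemma~\ref{lem:two}. For one direction, say $+x$, let $q$ be the highest point of $P$ at distance less than $w$ from $p$. If $q=p$, the path without edges clears radius $w$. Otherwise, the path of Lemma~\ref{lem:climb} does.
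\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Assume that the line is parallel to the $x$-axis and that the heights of $u_0,\dots,u_n$ increase. Start with $p_0=v_0=u_0$. As long as $x(p_k)\leq x(u_n)-\varepsilon$, let $v_{k+1}$ be the first $u_i$ of height at least $x(p_k)+\varepsilon$. Its height is at most $x(p_k)+2\varepsilon$.

Apply Lemma~\ref{lem:under} from $p_k$ with target $v_{k+1}$. If the endpoint is lower than $v_{k+1}$, then it lies in $\Lambda(v_{k+1})$, and hence within distance $2\varepsilon$ of $v_{k+1}$. In that case, continue with Lemma~\ref{lem:climb}. Either way, we reach a point $p_{k+1}$ at least as high as $v_{k+1}$. Each iteration gains height at least $\varepsilon$, so there are at most $3/\varepsilon$ iterations.

Let $\rho_k=\nm{p_k-v_k}$. The lateral gaps between $v_k$ and $v_{k+1}$ are at most $2\varepsilon^2$, so
\[
\nm{p_k-v_{k+1}}\leq\max\{\rho_k+2\varepsilon^2,\ 2\varepsilon\}.
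\]
Lemma~\ref{lem:under} does not increase the distance to its target, and Lemma~\ref{lem:climb} is only used from within distance $2\varepsilon$. Hence $\rho_{k+1}\leq\max\{\rho_k+2\varepsilon^2,\ c\varepsilon\}$ for an absolute constant $c\geq2$. It follows that $\rho_k\leq(c+6)\varepsilon$ throughout.

Each iteration thus has length $O(\varepsilon)$, for a total of $O(1)$. The last point $p_k$ has height between $x(u_n)-\varepsilon$ and $x(u_n)+\rho_k$, and its lateral gaps to $u_n$ are at most $\rho_k+2\varepsilon^2$. So it lies within distance $O(\varepsilon)$ of $u_n$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We return to Euclidean lengths and arbitrary dimension. The constructions below survive small perturbations of the points. They can therefore be put in general position, and do not depend on how ties or cone boundaries are treated.

We use the Brunn--Minkowski inequality in the following form: every compact set $S\subset\R^d$ satisfies $\vol(S-S)\geq2^d\vol(S)$, where $S-S=\{v-y: v,y\in S\}$.

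\begin{theorem}\label{thm:lower}
Suppose that, for some constant $t$, a rule with $m$ cones gives a directed weak $t$-spanner on every finite subset of $\R^d$. Then $m\geq2^{d-1}$. If the rule is symmetric, then $m\geq2^d$.
\end{theorem}

\begin{proof}
Fix a target $b$, and describe a point $p$ by the vector $v=b-p$. If $v\in C_i$, we can prevent cone $i$ from producing the edge $pb$ by adding a point $p+y$ with $y$ in the interior of $C_i$ and $f_i(y)<f_i(v)$. We call such a $y$ an \emph{$i$-blocker} of $v$. The added point is described by $v-y$.

Let $E_0=\{v:|v|>1\}$. Obtain $E_{k+1}$ from $E_k$ by adding every $v\neq0$ that has, for each $i$ with $v\in C_i$, an $i$-blocker $y$ with $v-y\in E_k$. The cones are closed and the functions $f_i$ are continuous, so each $E_k$ is open. Let $E=\bigcup_kE_k$, and let $W$ be its complement. Then $W$ is compact.

We first show that $W$ has positive volume. Given $v\in E$, start with the points $b$ and $a=b-v$, and add blockers recursively as in the definition of the sets $E_k$. This gives a finite set in which every edge into $b$ starts at distance more than $1$ from $b$. As some path from $a$ to $b$ stays within distance $t|v|$ of $b$, we have $t|v|>1$. So $W$ contains the ball of radius $1/t$.

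Now define the compact sets
\[
S_i=\{v\in W\cap C_i:\ v-y\in W\text{ for all }y\in C_i\text{ with }f_i(y)\leq f_i(v)\}.
\]
They cover $W$. Indeed, suppose that a nonzero $v\in W$ lies in no $S_i$. For every $i$ with $v\in C_i$, there is then a $y\in C_i$ with $f_i(y)\leq f_i(v)$ and $v-y\in E$. Since $E$ is open, we can perturb $y$ into an $i$-blocker with $v-y\in E$. There are finitely many cones, so all these vectors $v-y$ lie in a common $E_k$. Thus $v\in E_{k+1}$, a contradiction.

Take any $v,y\in S_i$. If $f_i(y)\leq f_i(v)$, then $v-y\in W$, and otherwise $y-v\in W$. Hence $S_i-S_i\subseteq W\cup(-W)$. By the Brunn--Minkowski inequality,
\[
\vol(W)\leq\sum_{i=1}^m\vol(S_i)\leq m\,2^{-d}\vol\bigl(W\cup(-W)\bigr).
\]
The last volume is at most $2\vol(W)$, which gives $m\geq2^{d-1}$. For a symmetric rule we have $W=-W$, which gives $m\geq2^d$.
\end{proof}

The remaining two results apply even when edges may be traversed in both directions. Projecting onto the axis of an orthant is the same, up to a constant factor, as taking the $L_1$ norm. So the first result concerns the direct generalization of the $\theta_4$-graph.

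\begin{theorem}\label{thm:L1}
For every $d\geq3$, the undirected graph given by the $2^d$ orthants and the $L_1$ norm has unbounded stretch factor.
\end{theorem}

\begin{proof}
Let $d=3$. Let $A$ be the lattice generated by $(2,2,0)$, $(-2,2,0)$ and $(0,0,6)$, and let $A'=A+(1,-1,3)$. The difference between a point of $A$ and a point of $A'$, in either order, is a vector $(x,y,z)$ with $x$ and $y$ odd, $x+y\equiv0\pmod4$, and $z\equiv3\pmod6$. Its $L_1$ norm is at least $5$, and at least $7$ if $x$ and $y$ have the same sign.

For a small $\varepsilon>0$, apply the linear map
\[
(x,y,z)\mapsto\bigl(x-\varepsilon z,\ \ y-\varepsilon(x+z),\ \ z+\varepsilon(x+2y)\bigr).
\]
It sends four vectors of $A$ into the interiors of the four upper octants. The table compares their norms with the lower bounds above, up to errors of $O(\varepsilon)$.
\[
\begin{array}{c|c|c|c}
\text{vector of }A&\text{octant of its image}&L_1\text{ norm}&L_1\text{ distance to the other class}\\\hline
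(2,2,0)&(+,+,+)&4&\geq7\\
(0,0,6)&(-,-,+)&6&\geq7\\
(-2,2,0)&(-,+,+)&4&\geq5\\
(4,0,0)&(+,-,+)&4&\geq5
\end{array}
\]
The negatives of these vectors do the same in the lower octants. So, in every octant, the nearest neighbor of each point belongs to its own class.

Let $P$ consist of the images of $A$ and $A'$ inside a ball of radius $R$ around the origin. Only points within distance $7$ of the boundary can send an edge to the other class. The images of $(0,0,0)$ and $(1,-1,3)$ are less than $4$ apart, but every path between them has length at least $R-7$.

For $d>3$, give each point $d-3$ further coordinates, all equal to a tiny positive multiple of its first coordinate. The orthants then separate the points exactly as the octants did, and the comparisons in the table are unaffected.
\end{proof}

Finally, exponentially many cones are needed for undirected spanners too, provided that the cones have equal size. The counting argument is the one used by Rold\'an-Pensado and Sober\'on~\cite{RPS} for a question on convex partitions. It relies on a theorem of Gao, Hug and Schneider~\cite{GHS}: among convex cones of a given solid angle, a circular cone has the polar of largest solid angle.

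\begin{theorem}\label{thm:undirected}
If the cones of a rule cover $\R^d$, have equal solid angles, and number $m<2^{d/2}$, then the undirected graph of the rule has unbounded stretch factor.
\end{theorem}

\begin{proof}
Let $\mu$ denote solid angle, normalized so that $\mu(\R^d)=1$. A circular cone of angular radius $\varphi\leq\pi/2$ has $\mu\leq\frac12\sin^{d-1}\varphi$, and its polar has radius $\pi/2-\varphi$. By~\cite{GHS}, each cone $C_i$ and its polar $C_i^\circ$ satisfy
\[
\mu(C_i)\,\mu(C_i^\circ)\leq\max_\varphi\tfrac14(\sin\varphi\cos\varphi)^{d-1}=2^{-d-1}.
\]
As $\mu(C_i)\geq1/m$, the cones $\pm C_i^\circ$ have total solid angle at most $m^22^{-d}<1$. So some unit vector $e$ lies in none of them. The hyperplane $H=e^\perp$ then meets the interior of every $C_i$.

Choose $y_i\in H$ in the interior of $C_i$ with $|y_i|<1/2$, so short that $f_i(y_i)<f_i(v)$ for all $v\in C_i$ with $|v|\geq1$. Take a ball of radius $R$ in $H$ and its translate by $e$. Let $P$ consist of the two centers together with sufficiently fine nets of the two balls.

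Every point $p$ at distance at least $1$ from the rim of its ball has a point of the same net very close to each $p+y_i$. So all edges leaving $p$ stay in its own net. The two centers are at distance $1$, while every path between them has length at least $R-1$.
\end{proof}

\end{document}
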